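\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mtheorem}{Main Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\LSC}{\mathsf{LSC}}
\newcommand{\OSC}{\mathsf{OSC}}
\newcommand{\ad}{\mathsf{ad}\,}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\zerl}{\models}
\newcommand{\wldots}{.\,...\,.}
\newcommand{\stars}{\begin{center}$*$ $*$ $*$\end{center}}

\begin{document}

\title{The Loewy series of descent and peak algebras\\ in arbitrary characteristic}
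\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
All powers of the Jacobson radical of the descent algebra $\DD_n$ of the symmetric group are determined over every field. The composition factors of each Loewy layer of each principal indecomposable module are counted by Lyndon factorizations. In particular, the Ext-quiver of $\DD_n$ is obtained in every prime characteristic. The proof rests on a theorem over the integers: the powers of the kernel of Solomon's epimorphism form the commutator filtration of a free associative ring. The Loewy layers of the descent algebra of the hyperoctahedral group are also determined over every field. For the peak algebra, the non-trivial composition factors of all Loewy layers are found in characteristic $\neq2$. Schocker's conjecture on its Loewy series holds up to zero modules, but is false as stated for all $n\ge12$.
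\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $p\ge0$. For each composition $q=q_1\wldots q_l$ of $n$ ($q\zerl n$), let $\Xi^q\in KS_n$ be the sum of all permutations whose descents lie in $\{q_1,q_1+q_2,\ldots\}$. These elements span the \emph{descent algebra} $\DD_n$, which is a sub-algebra of $KS_n$ by Solomon's theorem (\cite{So}).

For $p=0$, the modules of $\DD_n$ are well understood. Garsia and Reutenauer found the principal indecomposables and the Cartan invariants (\cite{GR}). Blessenohl and Laue determined the descending Loewy series (\cite{BL96,BL02}), and the quiver can be read off from their work (\cite{S04}). Saliola computed the quivers of types $A$ and $B$ whenever $p$ does not divide the order of the group (\cite{Sa}, see also \cite{BeL,NST}). Schocker carried much of the theory over to the peak algebra $\PP_n$ and left a conjecture on its Loewy series (\cite[Section~10]{S02}).

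Much less is known for $0<p\le n$, the case which is relevant to modular Lie powers (\cite{ES}). The radical, its nilpotency index, the irreducible modules and the Cartan matrix are given in \cite{AW,APW}, and idempotents are constructed in \cite{ES,Li}. Erdmann and Lim classified the representation type, computing the quiver for small $n$ on the way (\cite{EL1,EL2}). To our knowledge, even the square of the radical has not been determined in general. In this paper, the whole Loewy series is determined, for all $n$ and $p$.

\stars

View $q$ as a word of length $\ell(q)$ over the alphabet $\N$. Let $q=w_1\wldots w_k$ be its factorization into Lyndon words $w_1\ge_{lex}\cdots\ge_{lex}w_k$, and let $\LSC(q)$ be the composition formed by the sums of the $w_i$. If $e_a$ of the factors are equal to the single letter $a$, put
$$
d(q):=\ell(q)-k,\qquad r(q):=\sum_{a\ge1}\lfloor e_a/p\rfloor .
$$
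A partition is \emph{regular} if none of its parts is divisible by $p$. Replacing each part $p^im$ of $q$, where $p\nmid m$, by $p^i$ parts $m$ and rearranging gives a regular partition $q^\circ$. If $p=0$, then $r(q):=0$, all partitions are regular, and $q^\circ$ is the decreasing rearrangement of $q$.

The irreducible $\DD_n$-modules $M^\lambda$ are one-dimensional and are labeled by the regular partitions $\lambda$ of $n$ (see Corollary~\ref{simples}). Let $\Lambda^\lambda$ be the projective cover of the left module $M^\lambda$. The \emph{$j$-th Loewy layer} of a module $M$ is $\Rad^jM/\Rad^{j+1}M$, for $j\ge0$.

\begin{mtheorem}\label{layers}
Over every field, the multiplicity of $M^\mu$ in the $j$-th Loewy layer of $\Lambda^\lambda$ is the number of compositions $q$ of $n$ such that
$$
q^\circ=\lambda,\qquad \LSC(q)^\circ=\mu,\qquad d(q)+r(q)=j.
$$
\end{mtheorem}

For example, let $n=4$ and $p=2$. The compositions with $q^\circ=1^4$ are $4$ (for $j=0$), then $2.2$, $2.1.1$, $1.2.1$ (for $j=1$), and $1.1.2$, $1.1.1.1$ (for $j=2$). Hence $\Lambda^{1^4}$ has the layers $M^{1^4}$, $\;2M^{1^4}\oplus M^{3.1}$ and $2M^{1^4}$. In contrast to the case $p=0$, an irreducible module may occur in several layers.

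\stars

Every section has one main theorem, which carries the number of the section. In Section~\ref{filt}, commutators and $p$-th powers are used to define a filtration which bounds the powers of the radical from above. The converse is harder, because Lie idempotents, the basic tool for $p=0$, do not exist in degrees divisible by $p$. Our main observation is that their \emph{commutators} become integral in a suitable graded ring. This leads to the theorem of Blessenohl and Laue over $\Z$ (Section~\ref{integral}), and then to a basis of each power of the modular radical (Section~\ref{radical}). The quiver follows in Section~\ref{quiver}. The hyperoctahedral group is treated in Section~\ref{typeB}, and the result is applied to the peak algebra and to Schocker's conjecture in Section~\ref{peak}.

The link between the Loewy series of $\DD_n$ and commutators in the free algebra is due to Blessenohl and Laue (\cite{BL02}). The commutator filtration and its graded Poisson algebra are studied in \cite{Ka}. The commutative counterpart of our problem, for the character ring of $S_n$ modulo $p$, was solved by Bonnaf\'e (\cite{Bo}). As far as we recall, a description of the modular quiver in terms of the ordinary one is conjectured in \cite{EL1}.

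Products of permutations are read from left to right, as in \cite{S02}.

\section{Two filtrations of the descent algebra}\label{filt}

In this section and the next one, coefficients may be taken from any commutative ring $R$. With the \emph{outer product} $\Xi^q\Xi^s=\Xi^{q.s}$, the direct sum $\DD=\bigoplus_{n\ge0}\DD_n$ is the free associative algebra on the \emph{letters} $\Xi^1,\Xi^2,\ldots$ It is a cocommutative bialgebra with coproduct $\Delta\Xi^n=\sum_i\Xi^i\otimes\Xi^{n-i}$, where $\Xi^0=1$. We write $\Delta\gamma=\sum\gamma'\otimes\gamma''$, and $\gamma_n$ for the component of $\gamma$ of degree $n$.

The product of the group algebras is the \emph{inner product} $*$, with $\DD_m*\DD_n=0$ for $m\ne n$. It is determined by
\begin{equation}\label{split}
\Xi^n*\gamma=\gamma_n,\qquad(\alpha\beta)*\gamma=\sum(\alpha*\gamma')(\beta*\gamma'')
\end{equation}
(\cite[Proposition~5.2]{GKL}). These identities hold over $\Z$, hence over $R$. Series such as $\Xi=\sum_{n\ge0}\Xi^n$ are allowed as inner factors, and $\alpha*\Xi=\alpha$. Inner powers are denoted by $U^{*j}$.

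A \emph{Lie monomial} is an iterated outer commutator of $l\ge1$ letters. Its \emph{weight} is $l-1$. For a Lyndon word $w$, let $[w]$ be its standard bracketing. Every Lie monomial is an integral combination of brackets $[w]$ with the same letters, and the products
$$
B_q:=[w_1]\cdots[w_k]\qquad(q=w_1\wldots w_k\text{ the Lyndon factorization})
$$
form a basis of $\DD$ over $\Z$ (\cite[Chapters~4 and~5]{Re}).

Let $C^j$ be the span of all products of Lie monomials of total weight $\ge j$. If $R=K$ and $p>0$, admit the outer powers $(\Xi^m)^p$, $m\geq1$, as further factors of weight $1$, and denote the resulting span by $F^j$. For $p=0$, put $F^j:=C^j$. The admissible factors are called \emph{atoms}. In each degree, both filtrations are finite.

\begin{lemma}\label{basis}
The $B_q$ with $d(q)\ge j$ form a basis of $C^j$, and those with $d(q)+r(q)\ge j$ form a basis of $F^j$. Furthermore,
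$$
F^aF^b\subseteq F^{a+b},\qquad[F^a,F^b]\subseteq F^{a+b+1},\qquad\Delta F^j\subseteq\sum_{a+b=j}F^a\otimes F^b,
$$
and the same holds for $C$.
\end{lemma}

\begin{proof}
The commutator of atoms of weights $a$ and $b$ is, up to sign, a Lie monomial of weight $>a+b$. This is clear for two Lie monomials. Otherwise, use
$$
[x^p,u]=(\ad x)^pu,\qquad[x^p,y^p]=-(\ad x)^{p-1}(\ad y)^px .
$$
The first two inclusions follow. Moreover, reordering a product of atoms changes it by products with fewer factors and no smaller weight. By induction on the number of factors, $F^j$ is spanned by the stated $B_q$, and these clearly lie in $F^j$.

The tensor product filtration of $\DD\otimes\DD$ also satisfies the first two inclusions. Hence $\Delta$ respects the weight of a Lie monomial. It respects the weight of $(\Xi^m)^p$, since $(\Delta\Xi^m)^p\equiv\sum_i(\Xi^i)^p\otimes(\Xi^{m-i})^p$ modulo the commutator ideal. For $C$, omit the $p$-th powers.
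\end{proof}

\begin{mtheorem}\label{upper}
$C^a*C^b\subseteq C^{a+b}$ and $F^a*F^b\subseteq F^{a+b}$, for all $a,b\ge0$.
\end{mtheorem}

\begin{proof}
Say that $\alpha$ \emph{raises by $a$} if $\alpha*F^j\subseteq F^{j+a}$ for all $j$. Each letter raises by $0$. Suppose that $\alpha$ and $\beta$ raise by $a$ and $b$. By (\ref{split}) and Lemma~\ref{basis}, $\alpha\beta$ raises by $a+b$. By cocommutativity,
$$
[\alpha,\beta]*\gamma=\sum[\alpha*\gamma',\beta*\gamma''],
$$
so $[\alpha,\beta]$ raises by $a+b+1$. The same argument proves the claim for $C$. It remains to show that $(\Xi^m)^p$ raises by $1$, and we may assume that $K=\mathbb F_p$.

For $\gamma\in\DD$, write the $p$-fold coproduct of $\gamma$ as
$$
\sum a(u_1,\ldots,u_p)\,u_1\otimes\cdots\otimes u_p,
$$
where the $u_i$ run through the basis $(B_q)$. The coefficients are symmetric. Consider the ring of cyclically invariant tensors modulo its ideal of sums over all $p$ rotations. The map $x\mapsto x^{\otimes p}$ identifies $\DD$ with this quotient. Therefore the Verschiebung
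$$
V\gamma:=\sum_ua(u,\ldots,u)\,u
$$
is an outer algebra endomorphism which does not depend on the basis. It sends $\Xi^n$ to $\Xi^{n/p}$ if $p\mid n$, and to $0$ otherwise. Hence $VF^j\subseteq F^j$.

Now let $\gamma\in F^j$. By (\ref{split}),
\begin{equation}\label{ppower}
(\Xi^m)^p*\gamma=\sum_{u_1,\ldots,u_p\in\DD_m}a(u_1,\ldots,u_p)\,u_1\cdots u_p .
\end{equation}
All terms have total weight $\ge j$, and their factors commute modulo $F^{j+1}$. So the $p$ rotations of a non-constant tuple contribute $0$ modulo $F^{j+1}$. If $a(u,\ldots,u)\ne0$, then $u\in F^j$, because $V\gamma\in F^j$. For $j\ge1$, this gives $u^p\in F^{pj}\subseteq F^{j+1}$. For $j=0$, note that $\DD/F^1$ is commutative and that the $p$-th powers of its generators vanish, so $u^p\in F^1$.
\end{proof}

\stars

Let $\ps_m=X_1^m+X_2^m+\cdots$ be the power sum. Define a linear form $\chi_q$ on $\DD$ by letting $\chi_q(\Xi^s)$ be the coefficient of $X_1^{s_1}X_2^{s_2}\cdots$ in $\ps_{q_1}\ps_{q_2}\cdots$. This is the number of ways to distribute the parts of $q$ into boxes of sizes $s_1,s_2,\ldots$, filling each box exactly.

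Call a composition $t$ \emph{higher} than $q$ if $\ell(t)>\ell(q)$, or if $\ell(t)=\ell(q)$ and $d(t)>d(q)$.

\begin{proposition}\label{triangular}
Let $q\zerl n$ and $\gamma\in\DD_n$. Modulo the $B_t$ with $t$ higher than $q$,
$$
B_q*\gamma\equiv\chi_q(\gamma)B_q,\qquad\gamma*B_q\equiv\chi_{\LSC(q)}(\gamma)B_q .
$$
\end{proposition}

\begin{proof}
Let $\gamma=\Xi^s$. By (\ref{split}), each term of $\Xi^q*\Xi^s$ is a product of words of degrees $q_1,q_2,\ldots$ It is longer than $q$, unless each of these words is a single letter cut from one part of $s$. There are $\chi_q(\Xi^s)$ such terms, all equal to $\Xi^q$. The first congruence follows, since $B_q$ involves only rearrangements of $q$.

Modulo tensors with more than $\ell(q)$ letters, the coproducts of $B_q$ may be computed as if all letters, and hence all $[w_i]$, were primitive. So, modulo longer words, $\Xi^s*B_q$ is a sum of $\chi_{\LSC(q)}(\Xi^s)$ products of the $[w_i]$ in various orders. Each of them is congruent to $B_q$ modulo $C^{d(q)+1}$.
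\end{proof}

In particular, each $\chi_q$ is a homomorphism of algebras on $\DD_n$. Denote the module it affords by $M^q$. We recover a result of \cite{So,AW}.

\begin{corollary}\label{simples}
Over $K$, the radical of $\DD_n$ is $F^1\cap\DD_n$. The $M^\lambda$, $\lambda\vdash n$ regular, are the distinct irreducible modules, and $M^q\cong M^{q^\circ}$.
\end{corollary}

\begin{proof}
For $p>0$ we have $\ps_{pm}=\ps_m^p$, so $\chi_q=\chi_{q^\circ}$. The $\chi_\lambda$ with $\lambda$ regular are linearly independent, because $\ps_m\equiv mh_m$ modulo products of complete symmetric functions $h_i$. The ideal $F^1\cap\DD_n$ is nilpotent, by Main Theorem~\ref{upper}. Its codimension is the number of partitions $\kappa\vdash n$ with $r(\kappa)=0$. Finally, $\kappa\mapsto\kappa^\circ$ is Glaisher's bijection from these partitions onto the regular ones.
\end{proof}

\section{The kernel of Solomon's epimorphism}\label{integral}

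Let $G=G(R)=\bigoplus_dG^d$, where $G^d=C^d/C^{d+1}$, and call $d$ the \emph{depth}. Then $G(R)=R\otimes G(\Z)$ and $G(\Z)\subseteq G(\Q)$. The outer product makes $G$ a commutative ring, and the commutator induces a Poisson bracket $\{\,,\}:G^a\times G^b\to G^{a+b+1}$. By Main Theorem~\ref{upper}, there is also an inner product $G^a\times G^b\to G^{a+b}$.

The ring $G^0$ is the ring $\Sym=R[h_1,h_2,\ldots]$ of symmetric functions, where $h_n$ is the class of $\Xi^n$. The projection $c:\DD\to\Sym$ is Solomon's epimorphism, and its kernel is $C^1$.

Over $\Q$, the components $\varrho_n$ of $\log\Xi$ are the canonical Lie idempotents. They are primitive. Put $h=\sum_{n\ge0}h_n$ and $y_n=c(\varrho_n)$, so that $\sum_ny_n=\log h$. A \emph{$y$-bracket} is an iterated Poisson bracket of $l\ge2$ elements $y_n$. It has \emph{length} $l$ and depth $l-1$. Although $y_n$ is not integral for $n>1$, we have:

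\begin{lemma}\label{ybr}
All $y$-brackets lie in $G(\Z)$. Together with the $h_n$, they generate $G(\Z)$ under the outer product.
\end{lemma}

\begin{proof}
The components $h'_n$ of $h^{-1}$ are integral. By the chain rule,
$$
\{y_a,x\}=\sum_ih'_{a-i}\{h_i,x\},\qquad\{y_a,y_b\}=\sum_{i,j}h'_{a-i}h'_{b-j}\{h_i,h_j\}.
$$
Thus $\{y_a,y_b\}$ is integral, and $\{y_a,\cdot\,\}$ preserves $G(\Z)$. The first claim follows from the Jacobi identity.

The ring $G$ is also graded by the number of letters, and $y_n-h_n$ involves only terms with at least two letters. In the class of $B_q$, replace each factor $[w]$ with $\ell(w)\ge2$ by the corresponding $y$-bracket. This changes the class by an integral combination of classes of $B_t$ of the same degree with $\ell(t)>\ell(q)$. Downward induction on the length gives the second claim.
\end{proof}

Let $\partial_n$ be the derivation of $\Sym$ with $\partial_nh_m=h_{m-n}$, where $h_i=0$ for $i<0$.

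\begin{lemma}\label{onto}
$\partial_n$ is surjective, for all $n\ge1$ and all $R$.
\end{lemma}

\begin{proof}
Under the Hall inner product, $\partial_n$ is adjoint to multiplication by $\ps_n$ (\cite[I.5, Example~3]{Ma}). This multiplication is injective modulo every prime. Hence $\partial_n$ is surjective modulo every prime, and therefore over $\Z$, degree by degree.
\end{proof}

For a $y$-bracket $P$, define $D_P(x):=x*(hP)$. By Lemma~\ref{ybr}, this operator acts on $G(\Z)$, and hence on $G(R)$.

\begin{lemma}\label{deriv}
Let $P$ be a $y$-bracket of degree $n$. Then $D_P$ is a derivation for both the outer product and the Poisson bracket, and $D_Pf=\partial_n(f)P$ for $f\in\Sym$. Over $\Q$, $D_Py_m=\delta_{mn}P$. In particular, $D_P$ maps each $y$-bracket to a sum of $y$-brackets.
\end{lemma}

\begin{proof}
It suffices to work over $\Q$. Let $P^\varrho$ be the commutator of the $\varrho_m$ corresponding to $P$. It is primitive and has class $P$. Therefore
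$$
\Delta(\Xi P^\varrho)=\Xi P^\varrho\otimes\Xi+\Xi\otimes\Xi P^\varrho .
$$
By (\ref{split}), $\alpha\mapsto\alpha*(\Xi P^\varrho)$ is the derivation of $\DD$ which sends $\Xi^m$ to $\Xi^{m-n}P^\varrho$. It induces $D_P$. From $D_Ph=hP$ we get $D_P\log h=P$.
\end{proof}

Call a $y$-bracket \emph{normal} if it has the form
$$
P=\{\cdots\{\{y_{a_1},y_{a_2}\},y_{a_3}\}\cdots,y_{a_l}\},\qquad a_1=\max_ia_i .
$$
By the Jacobi identity, every $y$-bracket is an integral combination of normal ones with the same entries.

\begin{lemma}\label{comm}
Let $P$ be normal of length $l$, and let $2\le k<l$. Let $A$ be the bracket of the first $k$ entries of $P$, and let $Q$ be obtained from $P$ by replacing $A$ with $y_{a_1+\cdots+a_k}$. Then
$$
D_AQ=P,\qquad D_QA=0,\qquad D_AD_Q-D_QD_A=D_P .
$$
\end{lemma}

\begin{proof}
The degree of $A$ exceeds every $a_i$. So the corresponding $y$ occurs exactly once in $Q$, and $D_AQ=P$. The degree of $Q$ also exceeds every $a_i$, so $D_QA=0$. Both sides of the last equation are Poisson derivations of $G(\Q)$, and they now agree on the generators $y_m$.
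\end{proof}

\begin{proposition}\label{generate}
Let $U$ be a graded $R$-sub-module of $\Sym$ with $\partial_nU=U$ for all $n\geq1$. Then $UG^d\subseteq U*G^1*\cdots*G^1$, with $d$ factors $G^1$.
\end{proposition}

\begin{proof}
Denote the right hand side by $W^d$. If $P$ has depth $i$, then $D_PW^a\subseteq W^{a+i}$. For $i=1$, this holds by definition. For $i>1$, it follows by induction from Lemma~\ref{comm} with $k=2$.

By Lemma~\ref{ybr}, it suffices to show that $fQ_1\cdots Q_k\in W^d$ for $f\in U$ and $y$-brackets $Q_i$ of total depth $d$. We use induction on $k$, the case $k=0$ being trivial. Let $n$ be the degree of $Q_1$, and choose $g\in U$ with $\partial_ng=f$. By Lemma~\ref{deriv},
\begin{equation}\label{parts}
fQ_1\cdots Q_k=D_{Q_1}(gQ_2\cdots Q_k)-\sum_{i=2}^kgQ_2\cdots(D_{Q_1}Q_i)\cdots Q_k .
\end{equation}
All products on the right have $k-1$ brackets, so the induction hypothesis applies.
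\end{proof}

\begin{mtheorem}\label{overZ}
Over every commutative ring, $(\ker c)^{*j}=C^j$ for all $j\ge1$. In particular, the quotient of the integral descent algebra by any power of $\ker c$ is torsion-free.
\end{mtheorem}

\begin{proof}
One inclusion is Main Theorem~\ref{upper}. By Lemma~\ref{onto}, Proposition~\ref{generate} applies to $U=\Sym$. It gives $C^d\subseteq(\ker c)^{*d}+C^{d+1}$ for all $d\geq1$. Apply this for $d=j,j+1,\ldots$
\end{proof}

For fields of characteristic $0$, this is the theorem of Blessenohl and Laue (\cite{BL02}).

\section{The powers of the Jacobson radical}\label{radical}

Let $p>0$, and let $I$ be the outer ideal of $\Sym$ generated by the $h_m^p$, $m\ge1$. Its outer powers are $I^r=c(F^r)$, so $I^a*I^b\subseteq I^{a+b}$. Derivations annihilate $p$-th powers. Hence Lemma~\ref{onto} implies
\begin{equation}\label{stable}
\partial_nI^r=I^r\qquad(n\ge1,\ r\ge0).
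\end{equation}
The next lemma describes the Loewy series of the character ring modulo $p$, first found by Bonnaf\'e (\cite{Bo}). We give a proof which can be used again in Section~\ref{typeB}.

\begin{lemma}\label{charring}
$I^r=I^{*r}$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Put $z_m=h\,h_m^p$. Then $\Delta z_m=\sum_iz_i\otimes z_{m-i}$, the series $z_0$ is the inner identity, and the components of all other $z_i$ lie in $I$. For $m\geq1$, $f\in I^a$ and $g\in I^b$, (\ref{split}) gives
$$
(fg)*z_m\equiv(f*z_m)g+f(g*z_m)\pmod{I^{a+b+2}}.
$$
Since $h_n*z_m=h_{n-pm}h_m^p$, it follows that $f*z_m\equiv\partial_{pm}(f)h_m^p$ modulo $I^2$, for all $f\in\Sym$. If $Z$ is a product of $r$ generators of $I$, we obtain
\begin{equation}\label{frob}
\partial_{pm}(f)\,h_m^pZ\equiv(fZ)*z_m-f\,(Z*z_m)\pmod{I^{r+2}}.
\end{equation}
Here $\partial_{pm}(f)$ is an arbitrary element of $\Sym$. The element $Z*z_m\in I^{r+1}$ has smaller degree than $h_m^pZ$. Induction on the degree of the generator $h_m^pZ$ of $I^{r+1}$ thus shows that $I^{r+1}\subseteq I^r*I+I^{r+2}$. As this holds for all $r$, iteration gives $I^{r+1}=I^r*I$.
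\end{proof}

\begin{mtheorem}\label{powers}
Over every field, the elements $B_q$ with $q\zerl n$ and $d(q)+r(q)\ge j$ form a basis of $\Rad^j\DD_n$.
\end{mtheorem}

\begin{proof}
Put $J=F^1$ and $J^{*0}=\DD$. By Corollary~\ref{simples} and Lemma~\ref{basis}, the claim is that $J^{*j}=F^j$. For $p=0$, this is Main Theorem~\ref{overZ}. Let $p>0$. We know that $J^{*j}\subseteq F^j$.

Let $x\in F^j\cap C^d$ and $r=\max(j-d,0)$. By Lemma~\ref{basis}, the class of $x$ in $G^d$ lies in $I^rG^d$. By (\ref{stable}), Proposition~\ref{generate} and Lemma~\ref{charring}, it is also the class of an element
$$
x'\in J^{*r}*(C^1)^{*d}\subseteq J^{*j}\cap C^d .
$$
Then $x-x'\in F^j\cap C^{d+1}$. Downward induction on $d$ shows that $x\in J^{*j}$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{layers}]
Choose orthogonal primitive idempotents $e_\lambda\in\DD_n$ with sum $\Xi^n$ and $\chi_\lambda(e_\lambda)=1$. Then $\Lambda^\lambda\cong\DD_n*e_\lambda$, and the multiplicity in question is the dimension of
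$$
e_\mu*(\Rad^j\DD_n/\Rad^{j+1}\DD_n)*e_\lambda .
$$
By Main Theorem~\ref{powers} and Proposition~\ref{triangular}, the bimodule in the middle has one composition factor for each $q\zerl n$ with $d(q)+r(q)=j$. On this factor, $\DD_n$ acts by $\chi_{\LSC(q)}$ from the left and by $\chi_q$ from the right. Now apply Corollary~\ref{simples}.
\end{proof}

\section{The quiver}\label{quiver}

The quiver of $\DD_n$ has $\dim\Ext^1(M^\lambda,M^\mu)$ arrows from $\lambda$ to $\mu$. This is the multiplicity of $M^\mu$ in $\Rad\,\Lambda^\lambda/\Rad^2\Lambda^\lambda$. For $p=0$, the arrows correspond to adding two different parts of a partition. The next theorem says that the modular quiver arises from the ordinary one in three steps: apply $\lambda\mapsto\lambda^\circ$ to the vertices, merge parallel arrows, and attach loops.

\begin{mtheorem}\label{ext}
Let $p>0$, and let $\lambda\ne\mu$ be regular partitions of $n$. Then $\Ext^1(M^\lambda,M^\mu)$ has dimension $1$ if
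$$
\lambda=(\nu.a.b)^\circ\quad\text{and}\quad\mu=(\nu.(a+b))^\circ
$$
for some partition $\nu$ and some positive integers $a\ne b$. It is $0$ otherwise. If the different parts of $\lambda$ have multiplicities $k_1,\ldots,k_t$, then
$$
\dim\Ext^1(M^\lambda,M^\lambda)=\lfloor\log_pk_1\rfloor+\cdots+\lfloor\log_pk_t\rfloor .
$$
\end{mtheorem}

\begin{proof}
Let $d(q)+r(q)=1$. The Lyndon factors of $q$ are the parts of a partition $\kappa$ with $r(\kappa)=0$, together with either $p$ further copies of a letter $a$, or one word formed by two different letters $a,b$. By Glaisher's bijection, we may record the regular partition $\nu=\kappa^\circ$ instead of $\kappa$.

In the first case, $q$ gives a loop. Write $a=p^im$ with $p\nmid m$. For given $\lambda$ and $a$, a suitable $\nu$ exists if and only if $m$ occurs at least $p^{i+1}$ times in $\lambda$, and it is then unique. This gives the stated number of loops.

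In the second case, $q$ gives an arrow from $(\nu.a.b)^\circ$ to $(\nu.(a+b))^\circ$. We must show that its ends are different and determine $\{a,b\}$, and hence $\nu$. Write $a=p^ia'$, $b=p^jb'$ and $a+b=p^kc'$ with $a',b',c'$ prime to $p$. The multiplicity vectors of the two ends differ by
$$
v=p^i\epsilon_{a'}+p^j\epsilon_{b'}-p^k\epsilon_{c'},
$$
where the $\epsilon_m$ are unit vectors. Up to exchanging $a$ and $b$, there are three possibilities.

If $a',b',c'$ are distinct, then $v$ has two positive entries, and these give $a$ and $b$.

If $a'=b'$, then $i\ne j$ and $c'=a'(1+p^{|i-j|})>a'$. So $v$ has one positive entry, which precedes its negative entry. Its position $a'$ and its value $p^i+p^j$ give $\{a,b\}$.

If $a'=c'\ne b'$, then $b=a'p^i(p^{k-i}-1)$, so $j=i$ and $b'>a'$. Now $v$ has one positive entry, which follows its negative entry. The two positions give $a'$ and $b'$, and the positive value is $p^i$.

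Thus $v\ne0$, and $v$ determines both the case and $\{a,b\}$.
\end{proof}

\section{The hyperoctahedral group}\label{typeB}

Let $\BB_n$ be the descent algebra of the Coxeter group of type $B_n$. Denote Solomon's basis element for the parabolic subgroup $B_i\times S_{q_1}\times S_{q_2}\times\cdots$ by $T_i\Xi^q$, where $q\zerl n-i$. Thus $\BB=\bigoplus_n\BB_n$ is a free right $\DD$-module on $T_0,T_1,\ldots$ We write $T=\sum_iT_i$, and $\widehat U=\bigoplus_iT_iU$ for any subspace or subquotient $U$ of $\DD$. The coproduct extends to $\BB$ by $\Delta T=T\otimes T$.

Let $\alpha\mapsto\overline\alpha$ be the reversal of words in $\DD$. It commutes with $\Delta$, respects the inner product by (\ref{split}), and acts on $G^d$ as $(-1)^d$. Define a map of coalgebras $\Theta:\BB\to\DD$ by
$$
\Theta(T_i\beta)=\sum\overline{\beta'}\;\Xi^i\beta'' .
$$
Its values are fixed by reversal. The inner product of $\BB$ is given by Chow's rule (\cite{Ch}, see \cite[Sections~2.3 and~4.1]{NST}):
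\begin{equation}\label{splitB}
T_i*x=x_i,\qquad(u\alpha)*x=\sum(u*x')(\alpha*\Theta x'')\qquad(u,x\in\BB,\ \alpha\in\DD).
\end{equation}

For a composition $q$ with Lyndon factors $w_1,\ldots,w_k$, let $\OSC(q)$ be the composition formed by the sums of the factors of odd length, and put
$$
b(q):=r(q)+\sum_i\lfloor\ell(w_i)/2\rfloor .
$$
If $q$ has sum $\le n$, define a linear form $\psi_q$ on $\BB_n$ by letting $\psi_q(T_m\Xi^s)$ be the coefficient of $X_1^{s_1}X_2^{s_2}\cdots$ in $\prod_i(1+2\ps_{q_i})$.

\begin{proposition}\label{triB}
Let $T_iB_q$ and $x$ lie in $\BB_n$. Then $(T_iB_q)*x\equiv\psi_q(x)T_iB_q$ modulo terms with more letters, and $x*(T_iB_q)\equiv\psi_{\OSC(q)}(x)T_iB_q$ modulo the $T_kB_t$ with $t$ higher than $q$.
\end{proposition}

\begin{proof}
Let $x=T_m\Xi^s$, and collect the terms with $\ell(q)$ letters, as in Proposition~\ref{triangular}. In $(T_i\Xi^q)*x$, each letter $\Xi^a$ of $\Xi^q$ must be produced either by $\Theta T_a=\Xi^a$, or from one part of $s$ by $\Theta(T_0\Xi^a)=2\Xi^a+\cdots$. This gives the first congruence.

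In $x*(T_iB_q)$, the whole of $T_i$ must stay in the first tensor factor, since otherwise $\Theta$ creates a new letter. The brackets $[w]$ are distributed among the first factor and the boxes $s_1,s_2,\ldots$ Modulo higher terms, a bracket placed in a box is multiplied by $1+(-1)^{\ell(w)-1}$. This gives the second congruence.
\end{proof}

\begin{mtheorem}\label{B}
If $p\ne2$, then $\Rad^j\BB_n$ has the basis $\{T_iB_q\in\BB_n\mid b(q)\ge j\}$. The irreducible $\BB_n$-modules are afforded by the $\psi_\lambda$, where $\lambda$ is regular of sum $\le n$. The multiplicity of $\psi_\mu$ in the $j$-th Loewy layer of the projective cover of $\psi_\lambda$ is the number of compositions $q$ such that
$$
q^\circ=\lambda,\qquad\OSC(q)^\circ=\mu,\qquad b(q)=j .
$$
If $p=2$, then $\BB_n$ is local, and $\Rad^j\BB_n$ has the basis $\{T_i\Xi^q\in\BB_n\mid\ell(q)\ge j\}$.
\end{mtheorem}

For $p\neq2$, give a Lie monomial with $l$ letters the \emph{new weight} $\lfloor l/2\rfloor$, and keep the weight $1$ for $(\Xi^m)^p$. Let $E^j$ be the span of all products of atoms of new weight $\ge j$. By the formulas in the proof of Lemma~\ref{basis}, the commutator of two atoms has at least the sum of their new weights. So that proof shows that $E^j$ has the basis $\{B_q\mid b(q)\ge j\}$. Note that $E^j$ is stable under reversal, and that $b(q)\ge\lceil d(q)/2\rceil+r(q)$. In particular,
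\begin{equation}\label{compare}
E^1=F^1,\qquad C^d\subseteq E^{\lceil d/2\rceil},\qquad F^1F^1+F^3\subseteq E^2 .
\end{equation}

\begin{lemma}\label{upperB}
Let $p\neq2$. Then $\widehat{E^j}*\BB\subseteq\widehat{E^j}$ and $\widehat{E^j}*\widehat{E^1}\subseteq\widehat{E^{j+1}}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an atom of new weight $w$. Then $\alpha*\DD\subseteq E^w$, by Main Theorem~\ref{upper} and (\ref{compare}). With (\ref{splitB}), this gives the first inclusion. Next, $\widehat{E^1}$ is a co-ideal, and $\Theta$ maps it into $F^1$. For the second inclusion, it therefore suffices to show that $z:=\alpha*\gamma$ lies in $E^{w+1}$ whenever $\gamma=\overline\gamma\in F^1$.

Let $\alpha$ be a Lie monomial with $d+1$ letters, so that $w=\lceil d/2\rceil$. Then
$$
z\in C^d\cap F^{d+1}\subseteq C^{d+1}+E^{w+1}.
$$
If $d$ is even, then $C^{d+1}\subseteq E^{w+1}$. If $d$ is odd, reversal fixes $C^{d+1}$ modulo $C^{d+2}\subseteq E^{w+1}$, so $\overline z\equiv z$ modulo $E^{w+1}$. But $\overline z=\overline\alpha*\overline\gamma=-z$. Hence $z\in E^{w+1}$ in both cases.

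Let $\alpha=(\Xi^m)^p$, and consider (\ref{ppower}) modulo $E^2$. By (\ref{compare}), only the terms with exactly one factor $v\in F^1$ survive. Furthermore, each commutator $[v,u]$ is central modulo $E^2$. Inserting $v$ at all $p$ places among the other factors $u_1,\ldots,u_{p-1}$ thus gives
$$
p\,u_1\cdots u_{p-1}v+\sum_{k=1}^{p-1}k\,\Big(\prod_{i\ne k}u_i\Big)[v,u_k],
$$
where the order of the $u_i$ is irrelevant modulo $F^1F^1$. The coefficients in (\ref{ppower}) are symmetric. So, after summation over the $u_i$, the second term is a multiple of $\sum_kk=\binom p2$. This vanishes, since $p$ is odd.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{B}]
Let $p\ne2$ and $\JJ=\widehat{E^1}$. The $\psi_q$ are homomorphisms by Proposition~\ref{triB}. As in Corollary~\ref{simples}, $\psi_q=\psi_{q^\circ}$, and the $\psi_\lambda$ with $\lambda$ regular are linearly independent. Their number is the codimension of the nilpotent right ideal $\JJ\cap\BB_n$, which is therefore the radical. By Lemma~\ref{upperB}, $\JJ^{*j}\subseteq\widehat{E^j}$. The converse is proved in three steps. If $p=0$, put $I=0$ and $I^0=\Sym$, and omit the first step.

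By (\ref{splitB}) and Main Theorem~\ref{upper}, $\widehat G$ inherits an inner product which is graded by depth. Let $t$ be the operator on $\widehat G$ which replaces $T_i$ by $T_{i-1}$, where $T_{-1}=0$. For $\epsilon\in\{0,2\}$, the operator $t^n+\epsilon\partial_n$ on $\widehat\Sym$ is adjoint to multiplication by $X_0^n+\epsilon\ps_n$ on $K[X_0]\otimes\Sym$. Hence it is surjective. As it commutes with multiplication by $p$-th powers, it maps each $\widehat{I^r}$ onto itself.

\emph{Step 1: $\widehat{I^r}=\widehat I^{\,*r}$ in $\widehat\Sym$.} Put $\hat z_m=Th_m^p$. Then $\Delta\hat z_m=\sum_i\hat z_i\otimes\hat z_{m-i}$, and $\Theta\hat z_m\equiv2z_m$ modulo $I^2$ for $m\geq1$. For $f\in\widehat\Sym$, the rule (\ref{splitB}) therefore gives, in place of (\ref{frob}),
$$
(t^{pm}+2\partial_{pm})(f)\,h_m^pZ\equiv(fZ)*\hat z_m-f\,(Z*\Theta\hat z_m)\pmod{\widehat{I^{r+2}}}.
$$
The induction of Lemma~\ref{charring} applies without change.

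\emph{Step 2: products of $y$-brackets.} For a $y$-bracket $P$ of degree $n$ and length $l$, put $\widehat D_P(x)=x*(TP)$. Over $\Q$, we have $\Theta T=\Xi$ and $\Theta(TP^\varrho)=\overline{P^\varrho}\,\Xi+\Xi P^\varrho$. Hence
$$
\widehat D_P=t^nP+\epsilon D_P,\qquad\epsilon=1+(-1)^{l-1},
$$
where $P$ acts by outer multiplication. This identity holds over $\Z$, and thus over $K$. If $P$ is normal and $l\ge4$, Lemma~\ref{comm} with $k=3$ gives
$$
\widehat D_A\widehat D_Q-\widehat D_Q\widehat D_A=2\widehat D_P .
$$
By induction, each $\widehat D_P$ is a combination of composites of $\lfloor l/2\rfloor$ right inner multiplications by elements of positive depth.

Now let $f\in\widehat{I^r}$, let $Q_1,\ldots,Q_k$ be $y$-brackets of lengths $l_i$, and put $s=\sum_i\lfloor l_i/2\rfloor$. With $n$ and $\epsilon$ belonging to $Q_1$, choose $g\in\widehat{I^r}$ such that $(t^n+\epsilon\partial_n)g=f$. In place of (\ref{parts}), we have
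$$
fQ_1\cdots Q_k=\widehat D_{Q_1}(gQ_2\cdots Q_k)-\epsilon\sum_{i\ge2}gQ_2\cdots(D_{Q_1}Q_i)\cdots Q_k .
$$
If $\epsilon\ne0$, then $l_1$ is odd, so the products in the last sum have the same value of $s$. By induction on $k$ and Step~1, $fQ_1\cdots Q_k$ is the class of an element of $\JJ^{*(r+s)}\cap\widehat{C^d}$, where $d$ is its depth.

\emph{Step 3: lifting.} By Lemma~\ref{ybr}, the class of a Lie monomial with $l$ letters is a $\Sym$-combination of products of $y$-brackets of total depth $l-1$. Each of these products has $s\ge\lceil(l-1)/2\rceil=\lfloor l/2\rfloor$. So the class in $\widehat{G^d}$ of any $x\in\widehat{E^j}\cap\widehat{C^d}$ is a combination of elements from Step~2 with $r+s\ge j$. Subtracting an element of $\JJ^{*j}$ moves $x$ into $\widehat{E^j}\cap\widehat{C^{d+1}}$. By downward induction on $d$, $\JJ^{*j}=\widehat{E^j}$. The multiplicities now follow from Proposition~\ref{triB}, as in the proof of Main Theorem~\ref{layers}.

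Finally, let $p=2$, and let $L^j$ be the span of the $T_i\Xi^q\in\BB_n$ with $\ell(q)\ge j$. All $\psi_q$ coincide and have kernel $L^1$. By Proposition~\ref{triB}, $L^j*L^1\subseteq L^{j+1}$. So $L^1$ is the radical and $\Rad^j\BB_n\subseteq L^j$. If $q=a.s$ with $a\in\N$, then (\ref{splitB}) shows that
$$
(T_{i+a}\Xi^s)*(T_{n-a}\Xi^a)-T_i\Xi^q
$$
involves only $T_k$ with $k>i$. This difference lies in $L^{\ell(q)}$. Downward induction on $i$ gives $T_i\Xi^q\in\Rad^{\ell(q)}\BB_n$.
\end{proof}

The quiver of $\BB_n$ is the case $j=1$. For $p=2$, it has one vertex and $n$ loops. For $p\ne2$, a Lyndon factor of length $2$ gives an arrow which deletes two parts, one of length $3$ gives an arrow which adds three parts, and a $p$-th power gives a loop. For $p=0$, this agrees with \cite{Sa}.

\section{The peak algebra}\label{peak}

Let $p\ne2$. The peak algebra $\PP_n$ is spanned by the sums of all permutations with a given set of peaks. It is a left ideal of $\DD_n$. For $n\geq1$, let $\tilde\Xi^n$ be twice the sum of the permutations without peaks. Put $\tilde\Xi=1+\sum_n\tilde\Xi^n$ and $\tilde\alpha=\alpha*\tilde\Xi$. We use three known facts.

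\begin{enumerate}
\item[(a)] The map $\alpha\mapsto\tilde\alpha$ is an outer epimorphism from $\DD$ onto $\PP=\bigoplus_n\PP_n$, and $\PP$ is freely generated by the $\tilde\Xi^m$, $m$ odd (\cite[Main Theorems~3 and~5]{S02}). This remains valid for odd $p$, since the transition matrix in \cite[Proposition~3.4]{S02} is triangular with signed powers of $2$ on the diagonal.
\item[(b)] For $\lambda\vdash n$, $\chi_\lambda(\tilde\Xi^n)$ is $2^{\ell(\lambda)}$ if $\lambda$ is \emph{odd}, that is, has only odd parts. It is $0$ otherwise (\cite[Main Theorem~6]{S02}).
\item[(c)] Forgetting signs gives a homomorphism of algebras $\varphi:\BB_n\to\DD_n$, with $\varphi(T_i\alpha)=\Xi^i\tilde\alpha$ (\cite{ABN,ANT}).
\end{enumerate}

In general, $\PP_n$ has no identity. As in \cite{S02}, a \emph{zero module} is a module annihilated by $\PP_n$, and the radical of a module is the intersection of its maximal sub-modules. By (a) and (b), $M^\mu$ is a zero module if and only if $\mu$ is not odd.

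\begin{mtheorem}\label{P}
Let $p\ne2$. As a left module, $\PP_n$ is the direct sum of the $\Lambda^\lambda$ with $\lambda$ odd and regular. If $\lambda$ and $\mu$ are odd and regular, then the multiplicity of $M^\mu$ in the $j$-th Loewy layer of the $\PP_n$-module $\Lambda^\lambda$ is the number of $q\zerl n$ such that all Lyndon factors of $q$ have odd length and
$$
q^\circ=\lambda,\qquad\LSC(q)^\circ=\mu,\qquad\tfrac12d(q)+r(q)=j .
$$
\end{mtheorem}

\begin{proof}
By (\ref{splitB}), $\II=T_0\DD_n$ is a two-sided ideal of $\BB_n$, and $\varphi(\II)=\PP_n$. In a complete set of orthogonal primitive idempotents of $\BB_n$, let $f$ be the sum of those which belong to partitions of sum $n$. By Proposition~\ref{triB}, all right composition factors of $\II$ belong to such partitions, and no right composition factor of $\BB_n/\II$ does. Hence $\II=\BB_n*f$.

It follows that $e=\varphi(f)$ is a right identity of $\PP_n$, and $\PP_n=\DD_n*e$. By (b), the idempotents of $\DD_n$ may be chosen so that $e$ is the sum of the $e_\lambda$ with $\lambda$ odd. This proves the first claim. Also by (b), $\chi_\lambda\varphi=\psi_\lambda$ on $\II$, for odd $\lambda\vdash n$.

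Let $\JJ=\Rad\,\BB_n$ and $J=\varphi(\JJ*f)$. Then $J$ is a nilpotent ideal of $\PP_n$, and $\PP_n/J$ is a product of copies of $K$. So the Loewy series of $\Lambda^\lambda$ over $\PP_n$ is $(J^{*j}*e_\lambda)_j$, where $J^{*0}=\PP_n$. Since $\II$ is a right ideal, $f*x=f*x*f$ for all $x\in\BB_n$. Main Theorem~\ref{B} now gives
\begin{equation}\label{corner}
e*J^{*j}=\varphi(f*\JJ^{*j}*f)=e*\tilde E^j,\qquad\text{where }\tilde E^j:=\{\tilde\alpha\mid\alpha\in E^j\cap\DD_n\}.
\end{equation}

By (a), we may identify $\PP$ with the outer sub-algebra of $\DD$ generated by the odd letters. Then $\alpha\mapsto\tilde\alpha$ becomes a graded algebra retraction of $\DD$ onto this sub-algebra. It preserves each $C^d$ and $F^1$, and hence each $E^j$, by (\ref{compare}). Therefore the $\tilde B_q$ with $q\zerl n$ odd and $b(q)\ge j$ form a basis of $\tilde E^j$. The retraction sends each even letter to a combination of longer words, so Proposition~\ref{triB} passes to this basis.

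Thus the $\BB_n$-bimodule $\tilde E^j/\tilde E^{j+1}$ has one composition factor $(\psi_{\OSC(q)},\psi_q)$ for each odd $q$ with $b(q)=j$. This factor survives left multiplication by $e$ if and only if $\OSC(q)$ has sum $n$, that is, all Lyndon factors have odd length. In that case, $\OSC(q)=\LSC(q)$ is odd and $b(q)=\frac12d(q)+r(q)$. The theorem follows from (\ref{corner}).
\end{proof}

\stars

Let $p=0$, let $\lambda$ be odd and $j\ge1$. Schocker proved that
$$
\Rad^j_{\PP_n}\Lambda^\lambda\subseteq\Rad^{2j-1}_{\DD_n}\Lambda^\lambda
$$
(\cite[Corollary~10.8]{S02}). He conjectured equality, and proved it for hook partitions.

\begin{corollary}
Let $p=0$. The quotient $\Rad^{2j-1}_{\DD_n}\Lambda^\lambda/\Rad^j_{\PP_n}\Lambda^\lambda$ is always a zero module. For every $n\ge12$, it has positive dimension when $\lambda=3^31^{n-9}$ and $j=2$.
\end{corollary}

\begin{proof}
If $q$ and $\LSC(q)$ are odd, then all Lyndon factors of $q$ have odd length, and $d(q)$ is even. So $d(q)\ge2j-1$ if and only if $\frac12d(q)\ge j$. By Main Theorems~\ref{layers} and~\ref{P}, the quotient has no composition factor $M^\mu$ with $\mu$ odd. It is therefore annihilated by $e$, and hence by $\PP_n=\PP_n*e$.

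For the second claim, let $\mu=4^31^{n-12}$. The word $q=1.3.1.3.1.3.1^{n-12}$ has $\LSC(q)=\mu$ and $d(q)=3$. By Main Theorem~\ref{layers}, $e_\mu*\Rad^3_{\DD_n}\Lambda^\lambda\ne0$. On the other hand,
$$
e_\mu*\Rad^2_{\PP_n}\Lambda^\lambda=\sum_{\kappa\text{ odd}}(e_\mu*J*e_\kappa)*(e_\kappa*J*e_\lambda),
$$
and $J\subseteq\Rad\,\DD_n$. By Main Theorem~\ref{layers}, a non-zero summand requires an odd partition $\kappa$ which refines $\mu$ and has fewer than $\ell(\lambda)=n-6$ parts. But every odd refinement of $\mu$ has at least $n-6$ parts. Hence the sum is $0$.
\end{proof}

Two questions on $\PP_n$ are not settled here: the distribution of the zero modules over the Loewy layers, and the case $p=2$.

\end{document}
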